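\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\red}{\mathrm{red}}
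\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A universal product formula and Rossmann's conjectures]{A universal
product formula for nilpotent quiver representations and Rossmann's
conjectures on submodule zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of finite quotients of an integral nilpotent quiver
representation with a prescribed centre depends only on the rank vector.
Likewise, for a finitely generated torsion-free nilpotent group $G$ of Hirsch
length $h$, the sum of $|Z(G/N)|^{-s}$ over all normal subgroups $N$ of finite
index is $\zeta(s)\zeta(s-1)\cdots\zeta(s-h+1)$. We deduce Rossmann's
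conjecture on the behaviour at zero of nilpotent submodule and ideal zeta
functions, at every prime and in its topological form, and we determine the
algebras for which his semisimplification conjecture holds. We also prove the
Coincidence Conjecture on topological and reduced zeta functions. Rossmann's
conjectures on the degree, the zeros, and the existence of a pole at zero of
general topological submodule zeta functions are shown to be false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Quiver representations, centres, and zeta functions}
The zeta functions that count normal subgroups of nilpotent groups and ideals
of nilpotent Lie rings go back to Grunewald, Segal, and Smith (\cite{GSS}).
Lee and Voll (\cite{LV}) placed them in the framework of integral quiver
representations. Their Euler factors are rational functions, but they are
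rarely known explicitly and their variation with the prime may involve point
counts of algebraic varieties; see \cite{duS,duSLee}. On the basis of computed
examples, Rossmann (\cite{Ros15,Ros17}) proposed a number of laws that all of
these functions should obey. In this paper we decide his conjectures for
submodule zeta functions. Our starting point is an exact counting formula. We
begin with the definitions needed to state it.

Let $\mathsf{Q}$ be a finite quiver with vertices $Q_0$ and arrows $Q_1$, and
let $R$ be the ring of integers $\Gri$ of a number field or a compact discrete
valuation ring (cDVR)~$\lri$. An $R$-\emph{representation}
$V=(\mcL_\iota,f_\phi)$ assigns an $R$-module $\mcL_\iota$ to each vertex and a
linear map $f_\phi$ to each arrow. Except when forming quotients, we assume
that $\mcL_\iota$ is free of finite rank $n_\iota$, and we set
$n=\sum_\iota n_\iota$. We identify $V$ with the $Q_0$-graded module
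$\bigoplus_\iota\mcL_\iota$. The maps $f_\phi$, extended by zero and acting on
the right, generate a non-unital algebra $\mcE\subseteq\End(V)$. We call $V$
\emph{nilpotent} if $\mcE$ is. The \emph{subrepresentations} of $V$ are its
graded $\mcE$-invariant submodules. Those of finite index, written $U\le_fV$,
are enumerated by
\[
\zeta_V(s)=\sum_{U\le_fV}|V:U|^{-s}=\sum_{m\ge1}a_m(V)m^{-s}.
\]

If $\mathsf{Q}$ is a \emph{loop quiver}, i.e.\ $|Q_0|=1$, this is the
\emph{submodule zeta function} of $\mcE$ acting on~$V$. The ideal zeta function
$\zeta^{\triangleleft}_L(s)$ of a nilpotent Lie or associative ring $L$ arises
in this way from a nilpotent representation. For general $\mathsf{Q}$, the
function $\zeta_V(s)$ is the submodule zeta function of the algebra generated
by $\mcE$ and the projections onto the $\mcL_\iota$; see
\cite[Section~1.3]{LV}.

\begin{exm}
Let $\lri$ have residue field cardinality $q$. For $V=\lri^n$ and $\mcE=0$ one
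obtains $\zeta_{\lri^n}(s)=\prod_{i=0}^{n-1}(1-q^{i-s})^{-1}$; see
\cite[Proposition~1.1]{GSS}.
\end{exm}

The \emph{centre} of a quotient $V/U$ is the graded module
\[
Z(V/U)=\{x\in V/U\mid x\mcE=0\}=\bigoplus_{\iota\in Q_0}Z(V/U)_\iota .
\]
For the adjoint representation of a Lie ring it is the centre of the quotient
Lie ring.

\subsection{The product formula}
Our main theorem asserts that the maps $f_\phi$ become invisible when finite
quotients are sorted by their centres rather than by their orders. Neither a
homogeneity condition as in \cite{LV} nor a restriction on the prime is needed.

\begin{thm}\label{thm:main}
Let $V$ be a nilpotent representation over a cDVR $\lri$ of arbitrary
characteristic and let $(A_\iota)_{\iota\in Q_0}$ be finite $\lri$-modules. Then
\[
\#\{U\le_fV\mid \forall\iota:Z(V/U)_\iota\cong A_\iota\}
=\prod_{\iota\in Q_0}\#\{\Lambda\le\lri^{n_\iota}\mid
\lri^{n_\iota}/\Lambda\cong A_\iota\}.
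\]
In particular,
\begin{equation}\label{equ:main}
\sum_{U\le_fV}\ \prod_{\iota\in Q_0}|Z(V/U)_\iota|^{-s_\iota}
=\prod_{\iota\in Q_0}\zeta_{\lri^{n_\iota}}(s_\iota).
\end{equation}
\end{thm}

The same law governs nilpotent groups, including at the primes where the
Mal'cev correspondence is unavailable.

\begin{thm}\label{thm:groups}
Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length
$h$ and let $A$ be a finite abelian group. The number of normal subgroups $N$ of
finite index in $G$ with $Z(G/N)\cong A$ equals the number of subgroups
$\Lambda\le\Z^h$ with $\Z^h/\Lambda\cong A$. In particular,
\[
\sum_{N\triangleleft_fG}|Z(G/N)|^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-h+1).
\]
\end{thm}

Write $\varphi_d(P)$ for the number of generating $d$-tuples of a finite group
$P$. If $P$ has class at most $c$, then the free class-$c$-nilpotent group
$F_{c,d}$ on $d$ generators has $\varphi_d(P)/|\Aut P|$ normal subgroups with
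quotient $P$. We thus obtain a mass formula.

\begin{cor}
Let $h$ be the Hirsch length of $F_{c,d}$ and $A$ a finite abelian $p$-group.
Then
\[
\sum_P\frac{\varphi_d(P)}{|\Aut P|}=\frac{\varphi_h(A)}{|\Aut A|},
\]
where $P$ ranges over the isomorphism classes of finite $p$-groups of class at
most $c$ with $Z(P)\cong A$.
\end{cor}

\begin{exm}[Heisenberg]
For $c=d=2$ and $A=C_2$ the groups $C_2$, $D_8$, and $Q_8$ contribute
$3+3+1=2^3-1$.
\end{exm}

\subsection{Behaviour at zero}
If $\lri$ has characteristic zero, then $\zeta_V(s)$ is a rational function in
$q^{-s}$; see \cite{GSS} and \cite[Theorem~2.6]{Ros15}. It therefore makes sense
to study it at $s=0$.

\subsubsection{Nilpotent submodule zeta functions}
The $\mathfrak{P}$-adic form of Rossmann's Conjecture~IV
(\cite[Section~8]{Ros15}) predicts that local subalgebra, ideal, and submodule
zeta functions of nilpotent objects have the same polar part at $s=0$ as their
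abelian counterparts. It has been verified for explicit families, for instance
in \cite{Ros17,Voll20}. Reunbrouck (\cite{Reu}) linked it to the $p$-adic
asymptotics of the coefficients and treated graded algebras. Petschick and
Reunbrouck (\cite{PR}) recently proved it for subalgebra zeta functions. We
prove it for ideals, submodules, and normal subgroups.

Let $0=Z_0\le Z_1\le\dots\le Z_c=V$ be the upper centralizer series of a
nilpotent representation $V$, so that $Z_i=\{x\in V\mid x\mcE^i=0\}$ for
$i\ge1$. Set $\nu=\sum_{i=0}^{c-1}\rk(V/Z_i)$. This number also occurs in the
functional equations of \cite{LV}.

\begin{thm}\label{thm:zero}\
\begin{enumerate}
\item Let $V$ be a nilpotent representation of rank $n\ge1$ of a loop quiver
over a cDVR $\lri$ with residue characteristic $p$. For all $k\in\N_0$ we have,
in $\Z_p$,
\[
a_{q^k}(V)\equiv\prod_{i=1}^{n-1}\frac{1}{1-q^i}
\pmod{q^{\lfloor k/\nu\rfloor+1}}.
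\]
If $\lri$ has characteristic zero, then
$\left.\zeta_V(s)/\zeta_{\lri^n}(s)\right|_{s=0}=1$.
\item Let $G\ne1$ be as in Theorem~\ref{thm:groups}. For every prime $p$, the
local normal zeta function of $G$ satisfies
$\zeta^{\triangleleft}_{G,p}(s)/\zeta_{\Z_p^h}(s)\big|_{s=0}=1$.
\end{enumerate}
\end{thm}

In particular, each single Euler factor of the normal zeta function of $G$
determines the Hirsch length of $G$.

\subsubsection{Semisimplification}
Let $\mcA$ be a finite-dimensional unital algebra over a number field, with
Wedderburn--Malcev decomposition $\mcA=\mcS\oplus\rad\mcA$. Choose
$\Gri$-forms $\mathsf A$, $\mathsf S$, and $\mathsf V$ of $\mcA$, $\mcS$, and a
finite-dimensional $\mcA$-module. Rossmann's semisimplification conjecture
(\cite[Conjecture~E]{Ros17}) states that, for almost all primes $\mfp$ of
$\Gri$, the submodule zeta functions of the completions satisfy
\begin{equation}\label{equ:ss}
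\left.\frac{\zeta_{\mathsf A_\mfp\curvearrowright\mathsf V_\mfp}(s)}
{\zeta_{\mathsf S_\mfp\curvearrowright\mathsf V_\mfp}(s)}\right|_{s=0}=1 .
\end{equation}
He proved this for algebras generated by one element. We determine its exact
scope.

\begin{thm}\label{thm:ss}
If the centre of $\mcS$ is central in $\mcA$, for instance if $\mcA$ is
commutative, then \eqref{equ:ss} holds for every $\mcA$-module and almost all
$\mfp$. Otherwise, after a finite extension of the base field, there is an
$\mcA$-module for which \eqref{equ:ss} fails for almost all $\mfp$.
\end{thm}

The failure is not a matter of normalization: in Proposition~\ref{pro:kron} the
quotient in \eqref{equ:ss} has a pole of arbitrarily large order.

\subsection{Topological and reduced zeta functions}\label{subsec:top}
Let $V$ be an $\Gri$-representation of total rank $n\ge1$ and fix an
embedding $\Gri\subseteq\C$. We recall the following facts from
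\cite[Section~5]{Ros15}, which builds on \cite{DL,duSG,duSLoe}. There are
finitely many separated $\Gri$-schemes $Y_j$ of finite type and rational
functions $W_j(X,T)$ such that
\begin{equation}\label{equ:denef}
\zeta_{V(\lri)}(s)=\sum_j|Y_j(\Fq)|\,W_j(q,q^{-s})
\end{equation}
for almost all $\mfp$ and all finite extensions $\lri$ of $\Gri_\mfp$, with
residue field $\Fq$. Each $W_j$ is a Laurent polynomial over $\Q$ divided by a
product of factors $1-X^aT^b$, and
\begin{equation}\label{equ:regular}
(X-1)^nW_j(X,X^{-s})\in\Q(s)[[X-1]].
\end{equation}
If $w_j(s)$ is the constant term of this series, then the \emph{topological
zeta function}
\[
\zeta_{V,\tp}(s)=\sum_j\chi(Y_j(\C))\,w_j(s)
\]
is independent of the choice of such a formula.

Let $\mathcal{Q}_m$ be the projective $\Gri$-scheme whose points over a field
$F$ are the subrepresentations of colength $m$ of $V(F[[z]])$. Following Evseev
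(\cite{Evs}), the \emph{reduced zeta function} is
$\zeta_{V,\red}(T)=\sum_m\chi(\mathcal{Q}_m(\C))T^m$.

Rossmann's Conjectures I--IV, as extended to non-zero topological submodule
zeta functions in \cite[Section~8.3]{Ros15}, are the following.
\begin{itemize}
\item[(I)] $\zeta_{V,\tp}(s)$ has degree $-n$.
\item[(II)] $\zeta_{V,\tp}(s)$ has a pole at $s=0$.
\item[(III)] All zeros of $\zeta_{V,\tp}(s)$ satisfy $0<\Re(s)<n-1$.
\item[(IV)] If $V$ is a nilpotent representation of a loop quiver, then
$\zeta_{V,\tp}(s)$ has a simple pole at $s=0$ with residue
$(-1)^{n-1}/(n-1)!$.
\end{itemize}
His Coincidence Conjecture (see \cite[Section~1.4.2]{LMV} and
\cite[Conjecture~6.7]{LV18}) asserts that the two limits in
\eqref{equ:coincidence} below agree. Lee, Maglione, and Voll (\cite{LMV}) proved
it, together with (I), for representations of forest quivers by identity maps.

\begin{thm}\label{thm:top}\
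\begin{enumerate}
\item Statement \textup{(IV)} holds for all nilpotent representations of loop
quivers.
\item For every representation $V$ of any quiver,
\begin{equation}\label{equ:coincidence}
\lim_{s\to\infty}s^n\zeta_{V,\tp}(s)=\lim_{T\to1}(1-T)^n\zeta_{V,\red}(T)
=\frac{\chi(\Fl(V))}{n!},
\end{equation}
where $\Fl(V)$ is the variety of flags of subrepresentations of $V(\C)$ with one
member in each dimension.
\end{enumerate}
\end{thm}

The first equality in \eqref{equ:coincidence} also holds for subalgebra zeta
functions; see Remark~\ref{rem:subalg}. The second shows that (I) is equivalent
to $\chi(\Fl(V))\neq0$. This may fail.

\begin{thm}\label{thm:counter}
Statements \textup{(I)} and \textup{(III)} fail for the ideal zeta functions of
certain class-$2$-nilpotent Lie rings, of ranks $34$ and $15$ respectively.
Statement \textup{(II)} fails for a representation of a Kronecker quiver.
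\end{thm}

We do not decide (I)--(III) for subalgebra zeta functions, nor whether every
\emph{local} submodule zeta function has a pole at zero.

\subsection{Methodology and organization}
Sections~\ref{sec:lie} and~\ref{sec:kron} contain the examples, which prove
Theorem~\ref{thm:counter}. The method of Section~\ref{sec:lie} is the one Voll
used in \cite{Voll05} for Pfaffian hypersurfaces without lines.

The general theorems are proved in Sections~\ref{sec:product}
and~\ref{sec:top}, which do not depend on the examples. In
Section~\ref{sec:product} we build subobjects one generator at a time, as is
customary since \cite{GSS}. The new point is that the centres of the quotients
obey a closed recursion. The idea of reading residues off $p$-adic limits of
coefficients is taken from \cite{Reu}. In Section~\ref{sec:top} we pass to
topological and reduced zeta functions. Torus actions were first applied to the
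latter in \cite{Evs}.

\subsection{Notation}
A cDVR $\lri$ has maximal ideal $\mfp=\pi\lri$, field of fractions $K$, and
residue field $\Fq$ of characteristic $p$. We write $t=q^{-s}$ and
$V(S)=V\otimes S$. The Gaussian multinomial coefficient $\binom{b}{I}_X$, for
$I\subseteq\{1,\dots,b-1\}$, is the polynomial whose value at $X=q$ counts the
flags in $\Fq^b$ with set of dimensions $I$. By $\chi$ we denote the topological
Euler characteristic. In computing topological zeta functions we use that
$(1-X^{a-bs})/(X-1)$ has constant term $bs-a$.

\section{Ideal zeta functions of class-2-nilpotent Lie rings}\label{sec:lie}

In this section and the next, $\lri$ has characteristic zero and sufficiently
large residue characteristic.

\subsection{Matrices of linear forms}
Let $M(\bfy)$ be an $a\times d$ matrix of integral linear forms in
$\bfy=(y_0,y_1,y_2,y_3)$. The rule $\langle xf_j,\bfy\rangle=(xM(\bfy))_j$
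defines maps $f_1,\dots,f_d:\Z^a\to\Z^4$, hence a representation $V_M$ of the
Kronecker quiver with $d$ arrows. If $M$ is alternating, then
$\langle[x,x'],\bfy\rangle=xM(\bfy)x'^{\top}$ defines a Lie ring
$L_M=\Z^a\oplus\Z^4$ in which $\Z^4$ is central. For $\Lambda\le_f\lri^4$ let
$X(\Lambda)=\{x\in\lri^a\mid\forall j:xf_j\in\Lambda\}$. The function
\[
\mathcal Z_\eps(s)=\zeta_{\lri^a}(s)\sum_{\Lambda\le_f\lri^4}
|\lri^4:\Lambda|^{\eps-s}\,|\lri^a:X(\Lambda)|^{-s}
\]
equals $\zeta_{V_M(\lri)}(s)$ for $\eps=0$ and
$\zeta^{\triangleleft}_{L_M(\lri)}(s)$ for $\eps=a$; cf.\
\cite[Lemma~6.1]{GSS}. Indeed, a subrepresentation is a pair consisting of
$\Lambda$ and a lattice $\Lambda'\le X(\Lambda)$, and an ideal is such a pair
together with a homomorphism $\Lambda'\to\lri^4/\Lambda$.

We impose the following condition, which persists modulo almost all primes:
\begin{equation}\label{equ:nolines}
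\rk\big(M(\bfy)\mid M(\bfy')\big)=a\quad
\text{for all linearly independent }\bfy,\bfy'\in\C^4.
\end{equation}
For $\bfy\in\PP^3(\lri/\mfp^r)$ let $\kappa_r(\bfy)$ be the length of
$\{x\in(\lri/\mfp^r)^a\mid xM(\bfy)=0\}$. Equivalently, it is the length of the
quotient of $(\lri/\mfp^r)^a$ by the column span of $M(\bfy)$. Set
\[
S=\sum_{r\ge1}\ \sum_{\bfy\in\PP^3(\lri/\mfp^r)}q^{\eps r}
t^{(a+1)r-\kappa_r(\bfy)},\qquad x_i=q^{i(4-i+\eps)}t^{a+i}.
\]

\begin{pro}
If \eqref{equ:nolines} holds, then
\[
\mathcal Z_\eps(s)=\frac{\zeta_{\lri^a}(s)}{1-x_4}\sum_{I\subseteq\{2,3\}}
\left(\binom4I_{q^{-1}}+
\frac{\binom4{I\cup\{1\}}_{q^{-1}}}{\binom4{\{1\}}_{q^{-1}}}\,S\right)
\prod_{i\in I}\frac{x_i}{1-x_i}.
\]
\end{pro}

\begin{proof}
Fix an elementary divisor type $\lambda_1\ge\dots\ge\lambda_4\ge\lambda_5=0$
and put $r_i=\lambda_i-\lambda_{i+1}$ and $J=\{i\le3\mid r_i>0\}$. There are
$\binom4J_{q^{-1}}q^{\sum_i i(4-i)r_i}$ lattices of this type, each of index
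$q^{\sum_i ir_i}$. They have the form
$\Lambda=\{v\mid\forall i:\langle v,\bfy_i\rangle\in\mfp^{\lambda_i}\}$ for a
basis $(\bfy_1,\dots,\bfy_4)$ of $\lri^4$. If the basis is Haar-random, then
$\Lambda$ is uniformly distributed among the lattices of its type and $\bfy_1$
is uniformly distributed in $\PP^3(\lri/\mfp^{r_1})$.

We have $x\in X(\Lambda)$ if and only if
$xM(\bfy_i)\equiv0\bmod\mfp^{\lambda_i}$ for all $i$. By \eqref{equ:nolines},
applied to $\bfy_1$ and $\bfy_2$, this means that $x=\pi^{\lambda_2}x'$ with
$x'M(\bfy_1)\equiv0\bmod\mfp^{r_1}$. Hence $X(\Lambda)$ has colength
$a\lambda_1-\kappa_{r_1}(\bfy_1)$, the last term being absent if $r_1=0$. As
$|\PP^3(\lri/\mfp^r)|=\binom4{\{1\}}_{q^{-1}}q^{3r}$ for $r\ge1$, summing over
the $r_i$ gives the formula.
\end{proof}

In all our examples $S$ has a formula as in \eqref{equ:denef} and
\eqref{equ:regular} with $n=1$, and thus a topological limit $S_\tp$. Only the
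term involving $S$ and $I=\{2,3\}$ then survives, so that
\begin{equation}\label{equ:Ztop}
\mathcal Z_{\eps,\tp}(s)=\frac{6\,S_\tp}
{\prod_{i=0}^{a-1}(s-i)\prod_{i=2}^4\big((a+i)s-i(4-i+\eps)\big)}.
\end{equation}

\subsection{Smooth degeneracy curves}
Given a subscheme $Y$ of a projective space and a point $\bfy$ of that space
over $\lri/\mfp^r$, let $v_Y(\bfy)$ be the largest $j\le r$ such that $\bfy$
lies on $Y$ modulo $\mfp^j$.

\begin{lem}\label{lem:curve}
Suppose that $\kappa_r(\bfy)=(a+1-R)r+\delta v_Y(\bfy)$ for all $r$ and $\bfy$,
where $Y\subset\PP^3$ is a smooth curve and $R>\delta$. Then
\[
(Rs-\eps-3)\,S_\tp=4+\frac{\delta\,\chi(Y)\,s}{(R-\delta)s-\eps-1}.
\]
\end{lem}

\begin{proof}
Put $\tau=q^\eps t^R$. By Hensel's lemma, for $1\le j\le r$ there are
$|Y(\Fq)|q^{j-1+3(r-j)}$ points with $v_Y(\bfy)\ge j$. The identity
\begin{equation}\label{equ:telescope}
t^{-\delta v}=1+(1-t^\delta)\sum_{j=1}^vt^{-\delta j}
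\end{equation}
therefore gives
\[
(1-q^3\tau)S=|\PP^3(\Fq)|\,\tau+
|Y(\Fq)|\,\frac{(1-t^\delta)\tau t^{-\delta}}{1-q\tau t^{-\delta}}.\qedhere
\]
\end{proof}

\subsection{Two Lie rings}
We use standard facts on determinantal varieties. Among the $m\times m'$
matrices, where $m\le m'$, those of rank at most $m-k$ have codimension
$k(m'-m+k)$, and the scheme defined by the maximal minors is smooth at matrices
of rank $m-1$. By Bertini's theorem a general matrix of linear forms inherits
these properties. It may be chosen with integer coefficients.

Let $B_1$ and $B_2$ be general matrices of linear forms in $\bfy$, of sizes
$5\times6$ and $8\times11$. On $\PP^3$, the matrix $B_2$ has constant rank $8$,
while $B_1$ has rank at least $4$ and its maximal minors define a smooth curve
$Y$. The Hilbert--Burch resolution
\[
0\to\mathcal O_{\PP^3}(-6)^5\to\mathcal O_{\PP^3}(-5)^6\to
\mathcal O_{\PP^3}\to\mathcal O_Y\to0
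\]
shows that $\chi(Y)=2(1+6\cdot4-5\cdot10)=-50$.

Set $M_i=\left(\begin{smallmatrix}0&B_i\\-B_i^\top&0\end{smallmatrix}\right)$.
If $B_i$ has size $m\times m'$, then the failure of \eqref{equ:nolines} for
$M_i$ on a given line of $\PP^3$ is a condition of codimension $2m-m'+1\ge5$ on
$B_i$. The lines form a four-dimensional family, so both $M_i$ satisfy
\eqref{equ:nolines}. Let $L_{15}$ and $L_{34}$ be the Lie rings, of ranks $15$
and $34$, associated with $M_1$ and $\diag(M_1,M_2)$.

\begin{pro}\label{pro:lie}
Write $(s)_a=s(s-1)\cdots(s-a+1)$. Then
\begin{align*}
\zeta^{\triangleleft}_{L_{15},\tp}(s)&=
\frac{-32(4s+3)}{(s)_{11}(3s-4)(11s-14)(13s-26)(14s-36)(15s-44)},\\
\zeta^{\triangleleft}_{L_{34},\tp}(s)&=
\frac{-744}{(s)_{30}(25s-31)(27s-33)(32s-64)(33s-93)(34s-120)}.
\end{align*}
The first vanishes at $s=-3/4$, contrary to \textup{(III)}. The second has
degree $-35$, contrary to \textup{(I)}.
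\end{pro}

\begin{proof}
Modulo $\mfp^r$, the elementary divisors of $B_1(\bfy)$ are
$1,1,1,1,\pi^{v_Y(\bfy)}$. Thus $\kappa_r(\bfy)$ is $r+2v_Y(\bfy)$ for $M_1$ and
$3r$ for $M_2$. Lemma~\ref{lem:curve} applies with $\delta=2$ and
$(a,\eps,R)=(11,11,11)$ resp.\ $(30,30,27)$. Its right-hand side is
\[
4-\frac{100s}{9s-12}=\frac{-16(4s+3)}{3(3s-4)}\qquad\text{resp.}\qquad
4-\frac{100s}{25s-31}=\frac{-124}{25s-31}.
\]
Now use \eqref{equ:Ztop}.
\end{proof}

\begin{rem}
The residues at zero are $1/14!$ and $-1/33!$, in agreement with
Theorem~\ref{thm:top}. For $L_{15}$ the limits \eqref{equ:coincidence} are
negative. Its reduced ideal zeta function thus has negative coefficients and is
not the Hilbert series of a graded algebra; compare
\cite[Section~1.4.1]{LMV}.
\end{rem}

\section{Representations of Kronecker quivers}\label{sec:kron}

Theorem~\ref{thm:zero} concerns quivers with one vertex. We show that the
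behaviour at zero changes drastically as soon as there are two.

\subsection{Poles of large order}
Let $V$ be the representation $\lri^m\rightrightarrows\lri^m$ given by the
identity and $f=\diag(1,2,\dots,m)$, where $p\ge m$. Its semisimplification has
zeta function $\zeta_{\lri^m}(s)^2$, with a double pole at zero.

\begin{pro}\label{pro:kron}
For $m\ge3$ the function $\zeta_V(s)$ has a pole of order $m$ at $s=0$.
\end{pro}

\begin{proof}
For a lattice $\Lambda\subset K^m$ define $\rho(\Lambda)$ by
\[
q^{\rho(\Lambda)}=|\Lambda+\Lambda f:\Lambda|
=|\Lambda:\{x\in\Lambda\mid xf\in\Lambda\}|.
\]
If $\Lambda\le\lri^m$, let $\ell(\Lambda)$ be its colength. The group $D$ of
diagonal matrices with entries in $\pi^\Z$ acts freely on lattices and preserves
$\rho$. Each orbit meets the set $\mathcal P$ of lattices whose $m$ coordinate
projections all equal $\lri$ exactly once. With
$P(x,y)=\sum_{\Lambda\in\mathcal P}x^{\ell(\Lambda)}y^{\rho(\Lambda)}$ we obtain
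\begin{equation}\label{equ:P}
\zeta_V(s)=\zeta_{\lri^m}(s)\frac{P(t^2,t)}{(1-t^2)^m},\qquad
P(x,1)=\frac{(1-x)^m}{\prod_{i=0}^{m-1}(1-q^ix)}.
\end{equation}

We claim that the coefficients of $P$ tend to zero $p$-adically. The abelian
pro-$p$ group of diagonal matrices congruent to $1$ modulo $\mfp$ acts on
$\mathcal P$, preserving $\ell$ and $\rho$. Fix $u\in1+\mfp$ of infinite order.
If the orbit of $\Lambda\in\mathcal P$ has at most $p^j$ elements, then
$\Lambda$ is stable under multiplying any one coordinate by $u^{p^j}$. It
therefore contains $(u^{p^j}-1)\lri^m$. So there are only finitely many such
orbits, which proves the claim. Hence $P$ is an analytic function on $\Z_p^2$.

Next we compute $P(1,y)$, the generating function of $\rho$ on $D$-orbits. Let
$\mathsf N$ be the group of lower unitriangular matrices. The row spans of the
matrices $g\in\mathsf N(\lri)\backslash\mathsf N(K)$ form another set of
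representatives for the $D$-orbits. Write $gfg^{-1}=f+\xi$ with $\xi$ strictly
lower triangular. Then $\rho(\lri^mg)$ is the length of the row span of $\xi$ in
$(K/\lri)^m$. The entry $\xi_{ij}$ is the sum of $(j-i)g_{ij}$ and a polynomial
in the entries of $g$ nearer to the diagonal. Hence $g\mapsto\xi$ is a bijection
preserving the normalized Haar measures. Thus $P(1,y)=F_m(y)$, where $F_m$
enumerates the strictly lower triangular $m\times m$ matrices over $K/\lri$ by
the length of their row span.

The last row of such a matrix is an arbitrary element of $(K/\lri)^{m-1}$. The
other rows span a finite submodule $E$ of this module, and
$(K/\lri)^{m-1}/E\cong(K/\lri)^{m-1}$. Summing over the last row thus contributes
a factor $|E|(1-y)/(1-q^{m-1}y)$, whence
\[
F_m(y)=\frac{1-y}{1-q^{m-1}y}\,F_{m-1}(qy)
=\prod_{j=0}^{m-2}\frac{1-q^jy}{1-q^{m-1}y}.
\]
Together with \eqref{equ:P} this gives $P(1,1)=\partial_xP(1,1)=0$ and
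$\partial_yP(1,1)\ne0$. So the $p$-adic function $P(t^2,t)$ has a simple zero at
$t=1$. By the elementary Lemma~\ref{lem:padic}, so does the rational function
$P(t^2,t)$. By \eqref{equ:P}, the pole has order $1+m-1$.
\end{proof}

\subsection{A topological zeta function without a pole at zero}
We take $M$ to be block diagonal, with blocks of the following three kinds.
\begin{enumerate}
\item Let $B(\bfu)$ be a general $18\times19$ matrix of linear forms in
$\bfu=(u_1,u_2,u_3)$. It has rank at least $17$ on $\PP^2$, and its maximal
minors define a reduced scheme $Y'$ of $\binom{19}2=171$ points. The quotient of
$(\Q[\bfu]/(\bfu)^2)^{18}$ by the columns of $B$ has dimension $72-19=53$. Let
$A_i$ be the nilpotent matrix of multiplication by $u_i$ on it, acting on column
vectors, and set
\[
M'=(y_1I-y_0A_1\mid y_2I-y_0A_2\mid y_3I-y_0A_3).
\]
Clearing denominators affects only finitely many primes.
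\item Let $M''=(C(y_1,y_2,y_3)\mid y_0I)$, where $C$ is a general
$155\times155$ matrix of linear forms. The curve $Y''$ defined by
$y_0=\det C=0$ is smooth, with $\chi(Y'')=-155\cdot152$.
\item Let $M'''=(y_0,y_1,y_2,y_3)$.
\end{enumerate}
None of these blocks degenerates along a whole line, so \eqref{equ:nolines}
holds. We use $k=620$ copies of $M'$, $11$ copies of $M''$, and $309$ copies of
$M'''$. Then $R:=a+1=34875$.

\begin{pro}\label{pro:nopole}
The function $\zeta_{V_M,\tp}(s)$ is finite and non-zero at $s=0$.
\end{pro}

\begin{proof}
The invariant $\kappa_r$ is additive over blocks. It vanishes for $M'''$ and
equals $v_{Y''}$ for $M''$. For $M'$ it vanishes unless $\bfy=(1,\pi^v\bfu)$ with
$1\le v\le r$ and $\bfu$ primitive, determined modulo $\mfp^{r-v}$. In that case
the quotient by the column span of $M'(\bfy)$ is the cokernel of $\pi^vB(\bfu)$
modulo $\mfp^{\min(r,2v)}$. It has length $18v+\min(v,v_{Y'}(\bfu))$, where
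$v_{Y'}(\bfu)\le r-v$.

The points $\bfy$ at which $M'$ and $M''$ contribute are distinct modulo $\mfp$.
Hence $S$ is the sum of the series in Lemma~\ref{lem:curve}, for $Y''$,
$\delta=11$, and $\eps=0$, and a correction term $\Delta$ coming from the points
congruent to $(1:0:0:0)$. With $T_1=t^{R-18k}$, $T_2=t^{2R-19k}$, and $j=r-v$,
\[
\Delta=\sum_{v\ge1}T_1^v\sum_{j\ge0}t^{Rj}\sum_{\bfu\bmod\mfp^j}
t^{-k\min(v,v_{Y'}(\bfu))}-\frac{t^R}{1-q^3t^R}.
\]
For $1\le i\le j$ there are $|Y'(\Fq)|(q-1)q^{i-1+3(j-i)}$ primitive vectors
$\bfu$ modulo $\mfp^j$ with $v_{Y'}(\bfu)\ge i$. By \eqref{equ:telescope},
\[
(1-q^3t^R)\Delta=\frac{T_1(1-t^R)}{1-T_1}-t^R
+|Y'(\Fq)|\,\frac{(q-1)(1-t^k)T_2}{(1-T_1)(1-qT_2)}.
\]
The topological limit of the right-hand side is
\[
\frac{18k}{R-18k}+\frac{171k}{(R-18k)((2R-19k)s-1)}
=\frac8{17}+\frac{76}{17(57970s-1)}.
\]
Adding the expression from Lemma~\ref{lem:curve} and using
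$76\cdot57970/17=259160=11\cdot155\cdot152$, we find that
\[
(Rs-3)S_\tp=259160\,s\left(\frac1{57970s-1}-\frac1{34864s-1}\right).
\]
This has a zero of order exactly two at $s=0$. So has the denominator of
\eqref{equ:Ztop} for $\eps=0$.
\end{proof}

Propositions~\ref{pro:lie} and~\ref{pro:nopole} prove
Theorem~\ref{thm:counter}.

\section{The product formula and local zeta functions at zero}\label{sec:product}

\subsection{Informal overview}
Suppose that a subrepresentation has been chosen inside a term of a central
series. Any further generator must be central modulo the part already chosen.
The possible choices therefore live in an extension of $\lri$ by the current
centre, and this extension splits. The next centre is its quotient by the new
generator. So the centres evolve exactly as the quotients do in the abelian
case. The maps $f_\phi$ influence only the \emph{index} of the
subrepresentation, and the index plays no role at $s=0$.

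\subsection{Extending subrepresentations}

\begin{lem}\label{lem:step}
Let $V'\le V$ be $\lri$-representations such that $V\mcE\subseteq V'$ and
$V/V'\cong\lri$ is concentrated at the vertex $\iota$. Let $U'\le_fV'$ and
$A'=Z(V'/U')$. There exist $e(U')\in\N_0$ and a bijection
\[
A'_\iota\times\N_0\to\{U\le_fV\mid U\cap V'=U'\},\qquad
(\alpha,m)\mapsto U_{\alpha,m},
\]
such that
\[
|V:U_{\alpha,m}|=q^{e(U')+m}\quad\text{and}\quad
Z(V/U_{\alpha,m})\cong(A'\oplus\lri)/\lri(\alpha,\pi^m)
\]
as graded modules, where the summand $\lri$ is placed at $\iota$.
\end{lem}

\begin{proof}
Let $C=\{x\in V\mid x\mcE\subseteq U'\}$. This is a graded submodule containing
$U'$, and $(C\cap V')/U'=A'$. If $\pi^kV'\subseteq U'$, then
$\pi^kV\subseteq C$. Hence $C/(C\cap V')$ is a non-zero submodule of
$V/V'\cong\lri$, and
\[
C/U'=A'\oplus\lri x_0
\]
for a non-torsion element $x_0$ which is homogeneous of degree $\iota$.

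Let $U\le_fV$ with $U\cap V'=U'$. Since $V\mcE\subseteq V'$, an element $x\in V$
satisfies $x\mcE\subseteq U$ if and only if $x\in C$. Thus $U\subseteq C$ and
$Z(V/U)=C/U$.

Conversely, every graded module $U$ between $U'$ and $C$ is a subrepresentation.
It has finite index and satisfies $U\cap V'=U'$ if and only if $U/U'$ is
non-zero and meets $A'$ trivially. A submodule of $C/U'$ with these two
properties has a unique generator of the form $\alpha+\pi^mx_0$ with
$\alpha\in A'$, and it is graded if and only if $\alpha\in A'_\iota$. Finally,
\[
|V:U|=|V':U'|\,|V:V'+U|=|V':U'|\,|V:V'+C|\,q^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V^0$ be obtained from $V$ by replacing all $f_\phi$ by zero. Its
subrepresentations are all graded submodules, and its quotients are their own
centres. It suffices to find a bijection between the finite-index
subrepresentations of $V$ and those of $V^0$ which preserves the graded
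isomorphism type of the centre of the quotient.

We use induction on $n$, the case $n=0$ being trivial. Let $c$ be minimal with
$Z_c=V$. The quotient $V/Z_{c-1}$ is graded, free, and non-zero, and
$V\mcE\subseteq Z_{c-1}$. Hence there is $V'\supseteq Z_{c-1}$ as in
Lemma~\ref{lem:step}. By induction the required bijection exists for $V'$ and
$(V')^0$. In Lemma~\ref{lem:step}, the parameter set and the resulting centres
depend only on $A'$ and $\iota$. Applying the lemma to $V'\le V$ and to
$(V')^0\le V^0$ therefore extends the bijection.
\end{proof}

\subsection{Nilpotent groups}\label{subsec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Choose a central series $1=G_0<\dots<G_h=G$ with infinite cyclic factors. Let
$\mathcal N_i$ be the set of normal subgroups of $G$ which are contained in
$G_i$ with finite index. For $N\in\mathcal N_i$ set
$A(N)=(G_i/N)\cap Z(G/N)$. Intersection with $G_{i-1}$ maps $\mathcal N_i$ to
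$\mathcal N_{i-1}$.

Fix $N'\in\mathcal N_{i-1}$ and let $C=\{g\in G_i\mid[g,G]\subseteq N'\}$. For
$y\in G$, all $G_i$-conjugates of $y$ lie in $yG_{i-1}$, so there are finitely
many of them modulo $N'$. The centralizer of $yN'$ in $G_i/N'$ thus has finite
index. As $G$ is finitely generated, $C$ has finite index in $G_i$. The abelian
group $C/N'$ is therefore an extension of an infinite cyclic group by
$(C\cap G_{i-1})/N'=A(N')$, so that $C/N'\cong A(N')\oplus\Z$.

Let $N\in\mathcal N_i$ with $N\cap G_{i-1}=N'$. For $g\in G_i$ we have
$[g,G]\subseteq N$ if and only if $g\in C$. Hence $N\le C$ and $A(N)=C/N$.
Conversely, all subgroups between $N'$ and $C$ are normal in $G$. As in
Lemma~\ref{lem:step}, the fibre over $N'$ consists of subgroups $N_{\alpha,m}$,
indexed by $(\alpha,m)\in A(N')\times\N$, with
\begin{equation}\label{equ:groupstep}
A(N_{\alpha,m})\cong(A(N')\oplus\Z)/\Z(\alpha,m),\qquad
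|G_i:N_{\alpha,m}|=m\,|G_i:N_{0,1}|.
\end{equation}
The same description applies to $\Z^h$. By induction on $i$, there is thus a
bijection $N\mapsto\Lambda$ from $\mathcal N_i$ to the set of finite-index
subgroups of $\Z^i$ such that $A(N)\cong\Z^i/\Lambda$. The case $i=h$ is the
theorem.
\end{proof}

\subsection{Residues as $p$-adic limits}

\begin{lem}\label{lem:padic}
Let $F\in\Z[[t]]$ be the expansion of a rational function and assume that its
coefficients tend to zero in $\Z_p$. Then the rational function has no pole in
$\Z_p$ and agrees on $\Z_p$ with the sum of the series.
\end{lem}

\begin{proof}
Write $F=g/g'$ for coprime $g,g'\in\Q[t]$. The identity $g'F=g$ may be evaluated
at every $t_0\in\Z_p$. If $g'(t_0)=0$, then $g(t_0)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
(1) Choose $V'$ as in the proof of Theorem~\ref{thm:main}. For $U'\le_fV'$ write
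$|Z(V'/U')|=q^{j(U')}$. As there is only one vertex, Lemma~\ref{lem:step} gives
\begin{equation}\label{equ:laststep}
(1-t)\zeta_V(s)=\sum_{U'\le_fV'}q^{j(U')}t^{e(U')},\quad\text{i.e.}\quad
a_{q^k}(V)=\sum_{e(U')\le k}q^{j(U')}.
\end{equation}
By \eqref{equ:main} for $V'$, we have
$\sum_{U'}u^{j(U')}=\prod_{i=0}^{n-2}(1-q^iu)^{-1}$ in $\Z[[u]]$. Substituting
$u=q$ gives the convergent $p$-adic identity
\begin{equation}\label{equ:padicsum}
\sum_{U'\le_fV'}q^{j(U')}=\prod_{i=1}^{n-1}\frac1{1-q^i}.
\end{equation}

We claim that $e(U')\le\nu j$, where $j=j(U')$. The subrepresentation
$U=U_{0,0}$ has colength $e(U')$, and $Z(V/U)\cong Z(V'/U')$ is annihilated by
$\pi^j$. If $\pi^{j(i-1)}Z_{i-1}\subseteq U$, then $\pi^{j(i-1)}Z_i$ maps into
$Z(V/U)$, so $\pi^{ji}Z_i\subseteq U$. The latter thus holds for all $i$, and
\[
e(U')\le j\sum_{i=1}^ci\rk(Z_i/Z_{i-1})=\nu j.
\]
Every term of \eqref{equ:padicsum} which is missing from the sum for
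$a_{q^k}(V)$ therefore has $j>k/\nu$. This proves the congruence.

In characteristic zero, Lemma~\ref{lem:padic} applies to \eqref{equ:laststep}.
The value of $(1-t)\zeta_V(s)$ at $t=1$ is thus \eqref{equ:padicsum}, which is
also the value of $(1-t)\zeta_{\lri^n}(s)$.

(2) By \eqref{equ:groupstep} for $i=h$,
\[
\zeta^{\triangleleft}_G(s)=\zeta(s)\sum_{N'\in\mathcal N_{h-1}}
|A(N')|\,|G:N_{0,1}|^{-s}.
\]
The finite nilpotent group $G/N_{0,1}$ has centre isomorphic to $A(N')$, so it
is a $p$-group if and only if $A(N')$ is. Hence
$(1-p^{-s})\zeta^{\triangleleft}_{G,p}(s)$ is the part of the sum in which
$A(N')$ is a $p$-group. By Section~\ref{subsec:groups}, the groups $A(N')$ are
distributed like the finite quotients of $\Z^{h-1}$. So the coefficients of this
series tend to zero in $\Z_p$ and sum to $\prod_{i=1}^{h-1}(1-p^i)^{-1}$. The
series is rational in $p^{-s}$ by \cite[Theorem~1]{GSS}, and
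Lemma~\ref{lem:padic} applies.
\end{proof}

\subsection{Semisimplification}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
For almost all $\mfp$ we have $\mathsf A_\mfp=\mathsf S_\mfp\oplus J$ for a
nilpotent ideal $J$, and $\mathsf S_\mfp$ is a product of matrix rings over
cDVRs. Assume that the centre of $\mcS$ is central in $\mcA$. Both zeta
functions then factor according to the central idempotents of
$\mathsf S_\mfp$. We may thus assume that $\mathsf S_\mfp=\Mat_d(\Lri)$, where
the cDVR $\Lri$ is central in $\mathsf A_\mfp$.

Let $e$ be a diagonal matrix unit. By Morita equivalence, $U\mapsto Ue$ is a
bijection from the $\mathsf A_\mfp$-submodules of $\mathsf V_\mfp$ to the
$eJe$-invariant $\Lri$-submodules of $\mathsf V_\mfp e\cong\Lri^m$, and
$|\mathsf V_\mfp:U|=|\mathsf V_\mfp e:Ue|^d$. The quotient in \eqref{equ:ss} is
therefore $\zeta_{eJe\curvearrowright\Lri^m}(ds)/\zeta_{\Lri^m}(ds)$. As $eJe$
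is nilpotent and acts $\Lri$-linearly, Theorem~\ref{thm:zero} applies.

For the converse, extend the base field so that $\mcS$ splits. Its centre is
then spanned by its primitive central idempotents $e_i$. If
$e_i(\rad\mcA/\rad^2\mcA)e_j=0$ for all $i\ne j$, then $\mcA$ is generated by
$\mcS$ and the $e_i(\rad\mcA)e_i$, so all $e_i$ are central in $\mcA$. Otherwise
there is a non-split extension of two non-isomorphic simple modules, with
quotient of dimension $d_1$ and submodule of dimension $d_2$, say. The image of
$\mcS$ consists of all block diagonal matrices, and the off-diagonal block is a
simple bimodule for it. So $\mcA$ acts as the full algebra of block triangular
matrices. For almost all $\mfp$ the two zeta functions are
\[
\frac1{(1-t^{d_1})(1-t^{d_1+d_2})}\quad\text{and}\quad
\frac1{(1-t^{d_1})(1-t^{d_2})}.
\]
Their quotient takes the value $d_2/(d_1+d_2)\ne1$ at $s=0$.
\end{proof}

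\section{Topological zeta functions at zero and infinity}\label{sec:top}

\subsection{Informal overview}
We replace the point counts in \eqref{equ:denef} by weight polynomials. This
yields a single function $W(X,T)$ which inherits the linear identities satisfied
by the local zeta functions. The topological zeta function records its leading
term at $(1,1)$ along the curves $T=X^{-s}$. The reduced zeta function is its
restriction to the limiting curve $X=1$. Both parts of Theorem~\ref{thm:top}
follow from the shape of $W$ near $(1,1)$.

\subsection{Weight polynomials}
For a separated $\Gri$-scheme $Y$ of finite type let $E_Y(X)\in\Z[X^{1/2}]$ be
the Hodge--Deligne polynomial of $Y_\C$, evaluated at $(X^{1/2},X^{1/2})$. It is
additive and multiplicative, with $E_{\mathbb A^1}=X$ and
$E_Y(1)=\chi(Y(\C))$. By a theorem of Katz (\cite[Theorem~6.1.2]{Katz}), two such
schemes have the same Hodge--Deligne polynomial if they have the same number of
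points over all finite extensions of almost all residue fields of $\Gri$.

\begin{lem}\label{lem:katz}
Let $g_j\in\Q(X)$. If $\sum_j|Y_j(\Fq)|g_j(q)=0$ for all finite extensions $\Fq$
of almost all residue fields of $\Gri$, then $\sum_jE_{Y_j}(X)g_j(X)=0$.
\end{lem}

\begin{proof}
Clear denominators and move the negative terms to the other side. Both sides
then count the points of disjoint unions of schemes $Y_j\times\mathbb A^k$, and
Katz's theorem applies.
\end{proof}

With the data of \eqref{equ:denef} we set
$W(X,T)=\sum_jE_{Y_j}(X)W_j(X,T)$.

\begin{pro}\label{pro:W}\
\begin{enumerate}
\item The expansion of $W$ at $T=0$ is $\sum_mE_{\mathcal Q_m}(X)T^m$.
\item If $V$ is a nilpotent representation of a loop quiver, then the polar part
of $W$ at $T=1$ is $(1-T)^{-1}\prod_{i=1}^{n-1}(1-X^i)^{-1}$.
\end{enumerate}
\end{pro}

\begin{proof}
Owing to the form of their denominators, the Laurent expansions of the $W_j$ at
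$T=0$ and at $T=1$ commute with the specialization $X=q$. By the transfer
principle (\cite{CL}; see also \cite[Section~1.4]{LV}), the formula
\eqref{equ:denef} remains valid for $\lri=\Fq[[z]]$ if $p$ is large. Its
coefficient of $t^m$ is thus $|\mathcal Q_m(\Fq)|$. In the situation of (2), its
polar part at $t=1$ is given by Theorem~\ref{thm:zero}. In both cases we apply
Lemma~\ref{lem:katz} to each Laurent coefficient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}
Multiplying $W$ by a suitable product $\prod_{i=1}^r(1-X^{a_i}T^{b_i})$ with all
$b_i>0$ gives a Laurent polynomial in $T$ over $\Q(X^{1/2})$. We may assume that
$r\ge n$. By Proposition~\ref{pro:W}(1), its coefficients lie in
$\Q[X^{\pm1/2}]$, and $W(1,T)=\zeta_{V,\red}(T)$. Consequently
\[
W(\mathrm e^x,\mathrm e^{-y})=\frac{H(x,y)}{\prod_{i=1}^r(b_iy-a_ix)}
\]
for a function $H$ which is holomorphic near $(0,0)$. Let $H_k$ be its
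homogeneous part of degree $k$. Then
\begin{equation}\label{equ:expand}
x^nW(\mathrm e^x,\mathrm e^{-sx})
=\frac{\sum_{k\ge0}x^{k+n-r}H_k(1,s)}{\prod_{i=1}^r(b_is-a_i)}.
\end{equation}
By \eqref{equ:regular}, this is a power series in $x$ with constant term
$\zeta_{V,\tp}(s)$. Hence $H_k=0$ for $k<r-n$ and
\begin{equation}\label{equ:leading}
\zeta_{V,\tp}(s)=\frac{H_{r-n}(1,s)}{\prod_{i=1}^r(b_is-a_i)}.
\end{equation}

\subsubsection{The residue at zero}
After multiplication by $s^r$, the function \eqref{equ:expand} is holomorphic
near $(x,s)=(0,0)$. Its Laurent coefficients at $s=0$ are therefore continuous
in $x$. Let $V$ be a nilpotent representation of a loop quiver. For small real
$x\ne0$, Proposition~\ref{pro:W}(2) shows that the polar part of
\eqref{equ:expand} at $s=0$ is
\[
\frac1s\prod_{i=1}^{n-1}\frac{x}{1-\mathrm e^{ix}},
\]
where $i$ is the index of the product. As $x\to0$ this tends to
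$(-1)^{n-1}/((n-1)!\,s)$, which proves~(1).

\subsubsection{The limit at infinity}
By \eqref{equ:leading} and the vanishing of $H_k$ for $k<r-n$,
\[
\lim_{s\to\infty}s^n\zeta_{V,\tp}(s)=\frac{H_{r-n}(0,1)}{b_1\cdots b_r}
=\lim_{y\to0}y^nW(1,\mathrm e^{-y}).
\]
This is the first equality in \eqref{equ:coincidence}.

For the second, let $\C^\times$ act on $\mathcal Q_m(\C)$ by rescaling $z$. The
Euler characteristic of $\mathcal Q_m(\C)$ equals that of the fixed locus. The
fixed points are the modules $\prod_{k\ge0}U_kz^k$, where
$U_0\le U_1\le\cdots$ are subrepresentations of $V(\C)$ whose codimensions add
up to $m$. For $I\subseteq\{1,\dots,n\}$ let $\Fl_I(V)$ be the variety of flags
of subrepresentations of $V(\C)$ with set of codimensions $I$. A fixed point is
such a flag together with a positive multiplicity for each member. Hence
\[
\zeta_{V,\red}(T)=\sum_{I\subseteq\{1,\dots,n\}}\chi(\Fl_I(V))
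\prod_{i\in I}\frac{T^i}{1-T^i}.
\]
Only $I=\{1,\dots,n\}$ contributes to the limit of $(1-T)^n\zeta_{V,\red}(T)$,
and it contributes $\chi(\Fl(V))/n!$. This completes the proof of
Theorem~\ref{thm:top}.\qed

\begin{rem}\label{rem:subalg}
The proof of the first equality in \eqref{equ:coincidence} uses only
\eqref{equ:denef}, \eqref{equ:regular}, and the transfer principle. All three
are available for the subalgebra zeta function of any, not necessarily
associative, $\Gri$-algebra of rank $n$; see \cite[Section~5]{Ros15}. Letting
$\mathcal Q_m$ parameterize $F[[z]]$-subalgebras of colength $m$, we obtain the
Coincidence Conjecture for subalgebra zeta functions as well.
\end{rem}

\end{document}
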